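\documentclass{amsart}
\usepackage[matrix,arrow]{xy}
\usepackage{amssymb}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}

\title{Rigidification of Segal operads with arbitrary isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{quotprop}{Proposition \ref{P:quotient}}
\newtheorem*{filtprop}{Proposition \ref{P:filtration}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Act}{\operatorname{Act}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\sk}{\operatorname{sk}}
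\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sset}{s\mathcal{S}et}
\newcommand{\om}{\mathbf{\Omega}}
\newcommand{\Xii}{\Xi_{\mathrm{int}}}
\newcommand{\col}{\mathfrak{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\oper}{\mathcal{O}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\rep}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We prove that simplicial operads with an action of a simplicial group $G$ are Quillen equivalent to Segal operads with a $G$-action, when weak equivalences are detected on the fixed points of arbitrary families of subgroups of the groups $G\times\Sigma_n$. We also obtain the corresponding comparison for topological operads with an action of a compact Lie group. The proof applies to other categories of graphs. It gives Segal models for strict simplicial properads and for strictly commutative monoids, two cases in which the usual Segal condition is not sufficient.
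\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Homotopy coherent algebraic structures are often described by diagrams of spaces satisfying a Segal condition. The objects of the indexing category are graphs of some kind, and the condition asks that the space assigned to a graph be equivalent to the product of the spaces assigned to its vertices. A rigidification theorem says that these equivalences can be replaced by isomorphisms without changing the homotopy theory. For monoids such a theorem was proved by Bergner \cite{simpmon}, building on Badzioch's work on algebraic theories \cite{badzioch}, \cite{multisort}. For operads the indexing category is the category $\om$ of trees of Moerdijk and Weiss \cite{mw}, and the theorem is due to Cisinski and Moerdijk \cite{cm-simpop}. Bergner and Hackney \cite{bh} gave a second proof in the case of one color and extended the comparison to operads with a group action, with weak equivalences detected on underlying spaces.

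Equivariant homotopy theory calls for finer weak equivalences. If a group $G$ acts on an operad $P$, then $G\times\Sigma_n$ acts on $P(n)$, and the work of Blumberg and Hill \cite{blumberghill} shows that the fixed points of this action carry essential information. One therefore chooses a family $\F_n$ of subgroups of $G\times\Sigma_n$ for each $n$, and tests weak equivalences on the spaces $P(n)^\Gamma$ for $\Gamma\in\F_n$. Model structures of this kind exist for all choices of families \cite{bp-genuine}, \cite{bp-fixed}, \cite{gw}, but comparisons with weak models are much more restricted. The strongest that we know is due to Bonventre and Pereira \cite{bp-genuine}, \cite{bp-simp}, and uses Pereira's equivariant trees \cite{pereira}. There the group is finite, and the subgroups are the \emph{graph subgroups}, those which meet $\Sigma_n$ trivially, or subfamilies of these which satisfy the closure conditions of a weak indexing system.

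Our first result removes the restrictions on both the group and the families. Let $T$ be a tree and let $\Gamma\leq G\times\Aut(T)$. If $v$ is a vertex with $n$ inputs, the stabilizer of $v$ in $\Gamma$ has an image $\Gamma_v$ in $G\times\Sigma_n$. Call $\Gamma$ \emph{admissible} if each $\Gamma_v$ belongs to the chosen family. For a reduced dendroidal space $X$ with a $G$-action, we require that
\begin{equation}\label{E:intro}
X(T)^\Gamma\longrightarrow\prod_{v\in V(T)/\Gamma}X(C_v)^{\Gamma_v}
\end{equation}
be a weak equivalence for every admissible $\Gamma$. If there are several colors, we require this separately over each $\Gamma$-fixed coloring of $T$.

\begin{thm}\label{T:operads}
Let $G$ be a simplicial group, let $\col$ be a set with a $G$-action, and for each $n\geq0$ let $\F_n$ be any family of subgroups of $G\times\Sigma_n$. The nerve is the right adjoint in a Quillen equivalence between
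\begin{enumerate}
\item $\col$-colored simplicial operads with a $G$-action, with weak equivalences and fibrations detected on the fixed points of the members of the $\F_n$, and
\item dendroidal spaces with a $G$-action and set of colors $\col$, with weak equivalences detected on the fixed points of admissible subgroups, localized with respect to the condition \eqref{E:intro}.
\end{enumerate}
\end{thm}

The families need not consist of graph subgroups, and no relation is required between families of different arities. For one color, a discrete group and trivial families, the second model category is that of \cite{bh}; see Remark~\ref{R:actions} for the meaning of an action. We can also let the colors and the group vary (Corollary~\ref{C:vary}). For a finite group and the graph subgroups, this gives the comparison between simplicial operads and Segal operads of \cite{bp-simp} at the level of $\infty$-categories.

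The second result treats compact Lie groups. Here the colors still form a discrete $G$-set.

\begin{thm}\label{T:lie}
Let $G$ be a compact Lie group, and let $\F_n$ be any families of closed subgroups of the groups $G\times\Sigma_n$. The functor taking $P$ to the nerve of $\Sing P$ induces an equivalence of $\infty$-categories from $\col$-colored topological operads with a $G$-action, localized at the $\F$-equivalences, to Segal operads with an action of $\Sing G$, where \eqref{E:intro} is imposed for the closed admissible subgroups.
\end{thm}

Freeness hypotheses appear in rigidification theorems because free algebras involve quotients by automorphism groups of graphs, whereas the usual Segal condition sees only homotopy quotients. The observation behind this paper is that the condition \eqref{E:intro} sees the strict quotients, whether or not the actions are free. This has consequences even for the trivial group. Chu and Hackney showed that homotopy properads cannot in general be rectified \cite{chuhackney}. We identify additional Segal conditions which characterize the strict ones.

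\begin{thm}\label{T:properads}
Simplicial properads with one color are Quillen equivalent to reduced graphical spaces, localized so that
\[ X(T)^\Gamma\longrightarrow\prod_{v\in V(T)/\Gamma}X(C_v) \]
is a weak equivalence for every group $\Gamma\leq\Aut(T)$ acting freely on the vertices of $T$. If only the trivial subgroups are used, the same adjunction is not a Quillen equivalence.
\end{thm}

\begin{thm}\label{T:operators}
Let $\oper$ be any colored operad in sets. Simplicial $\oper$-algebras are Quillen equivalent to reduced diagrams on the category of operators of $\oper$, localized with respect to \eqref{E:intro}. In particular, simplicial commutative monoids are modeled by those Segal $\Gamma$-spaces $X$ for which each map $X(n)\to X(1)^n$ is a weak equivalence on the fixed points of every subgroup of $\Sigma_n$.
\end{thm}

The positive statements all come from Theorem~\ref{T:main}, which applies to a general category of graphs. Its proof follows the plan of \cite{simpmon} and \cite{bh}: we reduce to free algebras, and then filter the nerve of a free algebra by the number of generators. For the reduction we use Lurie's monadicity theorem in place of algebraic theories; related questions about equivariant algebras are studied by Marc \cite{marc}. Our axioms for graphs are a set-level version of the extendable patterns of Chu and Haugseng \cite{chuhaugseng}, and go back to Weber's nerve theorem \cite{weber}. Model structures defined by fixed points go back to Dwyer and Kan \cite{dk}; see \cite{rowley} for actions of simplicial groups on $\infty$-categories.

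We start with background on fixed points and on graphs, and then construct and localize the model structures. The general comparison comes next, followed by its applications to compact Lie groups and to other algebraic structures. The proofs of two key propositions are collected in the last section.

\section{Background}

\subsection{Actions of simplicial groups}

Let $G$ be a simplicial group. By a subgroup we always mean a simplicial subgroup, and we regard sets and discrete groups as constant simplicial objects. A \emph{family} is a set of subgroups closed under passage to subgroups and under conjugation by elements of $G_0$. It may be empty.

If $K$ is a $G$-simplicial set and $\Gamma\leq G$, then $K^\Gamma=\Map_G(G/\Gamma,K)$ is the largest simplicial subset on which $\Gamma$ acts trivially. Thus $y\in K_n$ lies in $K^\Gamma$ if and only if $\Gamma_m$ fixes $\theta^*y$ for every $\theta\colon[m]\to[n]$. A $G$-map is a \emph{genuine equivalence} if it is a weak equivalence on the fixed points of every subgroup. We let $G$ act on $\Ex K$ through the natural map $G\to\Ex G$, and hence also on $\Ex^\infty K$.

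\begin{lem}\label{L:fixed}
The functor $(-)^\Gamma$ preserves monomorphisms, unions of subobjects, pushouts along monomorphisms, and diagonals of simplicial objects. It commutes with $\Ex^\infty$.
\end{lem}

\begin{proof}
The first two claims hold because $L^\Gamma=L\cap K^\Gamma$ for an invariant subobject $L\subseteq K$.

To check that $y$ is fixed, it suffices to consider surjective $\theta$. Indeed, any $\theta$ can be written as $\sigma\delta$ with $\delta$ injective and $\sigma$ surjective. Since $\delta$ has a retraction, each $\gamma\in\Gamma_m$ has the form $\delta^*\gamma'$ with $\gamma'$ in $\Gamma$, and then $\gamma\cdot\theta^*y=\delta^*(\gamma'\cdot\sigma^*y)$.

The $n$-simplices of a pushout $K\amalg_LL'$ along a monomorphism $L\to L'$ form the set $K_n\amalg(L'_n\setminus L_n)$. This decomposition is respected by $G_n$ and by the degeneracy operators, so the claim about pushouts follows. Next let $K_{\bullet,\bullet}$ be a simplicial object in $G$-simplicial sets, and let $y\in K_{n,n}$. For surjective $\sigma\colon[m]\to[n]$, the operator $(\sigma,1)^*\colon K_{n,m}\to K_{m,m}$ is injective and $G_m$-equivariant. So $\Gamma_m$ fixes $(\sigma,\sigma)^*y$ if and only if it fixes $(1,\sigma)^*y$. This is the claim about diagonals.

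Clearly $\Ex(K^\Gamma)\subseteq(\Ex K)^\Gamma$. Conversely, let $y\colon\sd\Delta^n\to K$ be fixed, let $s=(S_0\subseteq\dots\subseteq S_k)$ be a simplex of $\sd\Delta^n$, and let $\gamma\in\Gamma_k$. Identify $[n]\times[k]$, ordered lexicographically, with some $[m]$, and let $\theta\colon[m]\to[n]$ be the projection. The chain $\tilde s=(S_i\times[i])_i$ is a simplex of $\sd\Delta^m$ over $s$, and its last vertex map $\delta\colon[k]\to[m]$ is injective. Choose $\gamma'\in\Gamma_m$ with $\delta^*\gamma'=\gamma$. Evaluating $\gamma'\cdot\theta^*y=\theta^*y$ at $\tilde s$ gives $\gamma\cdot y(s)=y(s)$. Hence $y$ lands in $K^\Gamma$. The statement for $\Ex^\infty$ follows by taking unions.
\end{proof}

For a set $\F$ of subgroups, an \emph{$\F$-cell complex} is a $G$-simplicial set built by successively attaching cells $G/\Gamma\times\Delta^m$ along $G/\Gamma\times\partial\Delta^m$, with $\Gamma\in\F$. We say that $K$ is \emph{$\F$-cellular} if it receives a genuine equivalence from an $\F$-cell complex. For any $\F$ and $K$, the small object argument gives a \emph{cell approximation} $K'\to K$. This is a map from an $\F$-cell complex which is a weak equivalence on $\Gamma$-fixed points for all $\Gamma\in\F$. A cell of type $G/\Gamma$ can occur in it only if $K^\Gamma\neq\varnothing$.

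For nondiscrete $G$, a $G$-simplicial set need not be a cell complex. The next proposition, proved in Section~\ref{S:quotient}, allows us to replace it by one before taking a quotient.

\begin{prop}\label{P:quotient}
Let $H$ be a discrete group and $K$ a $(G\times H)$-simplicial set.
\begin{enumerate}
\item If $K'\to K$ is a genuine $(G\times H)$-equivalence, then $K'/H\to K/H$ is a genuine $G$-equivalence.
\item If $\Gamma\leq G$ is connected, then $(K/H)^\Gamma=K^\Gamma/H$.
\end{enumerate}
\end{prop}

\subsection{Graph categories}

Let $\Xi$ be a small skeletal category with an orthogonal factorization system, in which each map factors as an \emph{active} map followed by an \emph{inert} map. Write $\Act(S,T)$ and $\In(S,T)$ for the sets of such maps, and $j\colon\Xii\to\Xi$ for the inclusion of the inert subcategory. By uniqueness of factorizations, the left Kan extension of a presheaf $Y$ on $\Xii$ is given by
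\begin{equation}\label{E:kan}
(j_!Y)(S)=\coprod_T\bigl(Y(T)\times\Act(S,T)\bigr)/\Aut(T).
\end{equation}
In particular $j_!$ preserves monomorphisms.

Suppose that each object $T$ has a \emph{degree} $|T|\in\mathbb N$. Objects of degree $0$ are called \emph{edges}, and objects of degree $1$ are called \emph{corollas}. A \emph{vertex} of $T$ is an inert map $v\colon C_v\to T$ from a corolla, taken up to automorphisms of $C_v$, and $V(T)$ is the set of vertices. A presheaf $Y$ on $\Xi$ or $\Xii$ is \emph{strict} if each $Y(T)$ is the limit of the $Y(E)$ over the inert maps $E\to T$ from edges and corollas.

\begin{defn}\label{D:graphcat}
We call $\Xi$ a \emph{graph category} if the following conditions hold.
\begin{enumerate}
\item An inert map $R\to T$ is an isomorphism unless $|R|<|T|$.
\item Every active map out of an edge is an isomorphism.
\item Each $V(T)$ is finite, and $\Aut(C)$ acts freely on $\In(C,T)$ for each corolla $C$.
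\item The functor $j_!$ takes strict presheaves of sets to strict presheaves.
\end{enumerate}
\end{defn}

By (1) and (2), the edges span a groupoid and every map out of an edge is inert. Given a presheaf of sets $\col$ on this groupoid, the set of \emph{colorings} of $T$ is $\col^T=\lim_{E\to T}\col(E)$, where $E$ ranges over edges. It is functorial for all maps in $\Xi$. If $Y$ restricts to $\col$ on edges, write $Y(T)_x$ for the fiber of $Y(T)\to\col^T$ over $x$. By (3), $Y$ is strict if and only if
\begin{equation}\label{E:strict}
Y(T)_x\cong\prod_{v\in V(T)}Y(C_v)_{v^*x}\qquad\text{for all $T$ and $x$.}
\end{equation}

\begin{example}\label{X:graphs}
We use the following three graph categories.

(a) The category $\om$ of trees, where the degree is the number of vertices. Inert maps are inclusions of subtrees, and active maps are those preserving the root and the set of leaves. The nerve identifies colored operads with strict presheaves \cite{mw}, \cite{cm-ds}, \cite{weber}.

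(b) The properadic graphical category of Hackney, Robertson and Yau \cite{hry}. Its objects are finite connected directed graphs with loose ends and no directed cycles, and the degree is the number of vertices. Inert maps are inclusions of convex open subgraphs, and active maps are those preserving the inputs and outputs. These form a factorization system \cite{kock}, \cite[\S2.2]{chuhackney}. The nerve identifies colored properads with strict presheaves \cite[Ch.~7]{hry}.

(c) A skeleton of the opposite of the category of operators $\oper^\otimes$ of a colored operad $\oper$ in sets \cite{maythomason}. Objects are finite lists of colors, and the degree is the length. A map $(c_i)_{i\in I}\to(d_k)_{k\in I'}$ in $\oper^\otimes$ is a pointed map $I_+\to I'_+$ together with an operation $(c_i)_{i\mapsto k}\to d_k$ for each $k$. It is active if no element of $I$ goes to the basepoint, and inert if all the operations are unary and invertible. The only edge is the empty list, and the strict presheaves whose value there is a point are the $\oper$-algebras.

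In each case conditions (1)--(3) are immediate, and (4) follows from the description of active maps as substitutions. Given an active map $S\to T$ and a vertex $v$ of $S$, let $C_v\to T_v$ be the active part of $C_v\to S\to T$. This assignment is an equivalence from the groupoid of active maps out of $S$ to the product of the groupoids of active maps out of the $C_v$; its inverse substitutes $T_v$ for $v$. We have $V(T)=\coprod_vV(T_v)$, and a coloring of $T$ restricting to $x\in\col^S$ is the same as a family of colorings of the $T_v$ restricting to the $v^*x$. So for strict $Y$, the part of $Y(T)$ over $x$ is the product of the parts of the $Y(T_v)$ over the $v^*x$. Taking colimits over these groupoids, as in \eqref{E:kan}, gives \eqref{E:strict} for $j_!Y$.
\end{example}

\section{Model structures on categories of graphical spaces}

Fix a graph category $\Xi$, a simplicial group $G$, and a presheaf of $G$-sets $\col$ on the edges. Let $\PP$ be the category of presheaves of $G$-simplicial sets on $\Xi$ which restrict to $\col$ on edges, with maps which are the identity on $\col$. Let $\A\subseteq\PP$ be the full subcategory of strict presheaves, which we call \emph{algebras}. For $\Xi=\om$ these are the $\col$-colored simplicial operads with a $G$-action, and the inclusion $N\colon\A\to\PP$ is the nerve.

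Both $\PP$ and $\A$ are categories of models of finitary equational theories. There is a sort for each set $(X(T)_x)_n$, and the theory for $\A$ has additional operations inverse to the maps \eqref{E:strict}. Hence both categories are locally presentable, and $N$ has a left adjoint $\tau$. Both are simplicial categories, with cotensors $X^Z(T)_x=(X(T)_x)^Z$; tensors exist by the adjoint functor theorem. Connected colimits in $\PP$ are computed objectwise.

Define $\I$ in the same way as $\PP$, but using $\Xii$. Colimits in $\I$ are computed objectwise in positive degrees. By \eqref{E:kan}, $j_!$ does not change the values on edges, so it gives a left adjoint $j_!\colon\I\to\PP$ to restriction. For $Y\in\I$, let $\sk_nY\subseteq Y$ agree with $Y$ in degrees at most $n$ and be empty in higher degrees.

Put $G_T=G\times\Aut(T)$. It acts on $X(T)$ by $(g,\alpha)y=g(\alpha^{-1})^*y$, and in the same way on $\col^T$. For $\Gamma\leq G_T$ and an inert map $i\colon R\to T$, define the subgroup
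\[ \Gamma_i=\{(g,\beta)\in G_R\mid\alpha i=i\beta\text{ for some }\alpha\text{ with }(g,\alpha)\in\Gamma\}. \]
Then $i^*$ maps $X(T)^\Gamma$ into $X(R)^{\Gamma_i}$, and $(\Gamma_i)_{i'}\leq\Gamma_{ii'}$.

\begin{defn}
A \emph{system} $\F$ consists of a set $\F_T$ of subgroups of $G_T$ for each $T$ of positive degree, such that $\Gamma_i\in\F_R$ whenever $\Gamma\in\F_T$ and $i\colon R\to T$ is inert with $|R|>0$. A \emph{type} is a triple $t=(T,\Gamma,x)$ with $\Gamma\in\F_T$ and $x\in(\col^T)^\Gamma$. We write
\[ X(t)=X(T)^\Gamma\cap X(T)_x,\qquad i^*t=(R,\Gamma_i,i^*x). \]
We call $t$ a \emph{corolla type} if $T$ is a corolla.
\end{defn}

Fix a system $\F$. The functors $X\mapsto X(t)$ are corepresentable, as follows. Let $|T|>0$ and let $K$ be a $G_T$-simplicial set over $\col^T$. Define $K[T]\in\I$ by
\[ K[T](R)=\bigl(K\times\In(R,T)\bigr)/\Aut(T)\qquad(|R|>0), \]
with the colorings induced from those of $K$. By the Yoneda lemma, maps $K[T]\to Y$ correspond to $G_T$-maps $K\to Y(T)$ over $\col^T$. For a type $t=(T,\Gamma,x)$, use $x$ to place $G_T/\Gamma$ over $\col^T$, and put
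\[ I_t=(G_T/\Gamma)[T],\qquad\rep t=j_!I_t. \]
Then $\Map(\rep t,X)=X(t)$, and $\rep t\otimes Z=j_!\bigl((G_T/\Gamma\times Z)[T]\bigr)$.

\begin{lem}\label{L:orbits}
For $|R|>0$ we have $I_t(R)\cong\coprod_iG_R/\Gamma_i$, where $i$ runs over representatives of $\Gamma\backslash\In(R,T)/\Aut(R)$. In particular $I_t(R)$ is an $\F_R$-cell complex, and
\[ \sk_1I_t\cong\coprod_{v\in V(T)/\Gamma}I_{v^*t}. \]
\end{lem}

\begin{proof}
The simplicial set $I_t(R)$ is the quotient of $G\times\In(R,T)$ by the relation $(hg,i)\sim(h,\alpha i)$ for $(g,\alpha)\in\Gamma$. The element $(g,\beta)$ of $G_R$ sends the class of $(1,i)$ to the class of $(g,i\beta^{-1})$. So the orbits are indexed as stated, and the stabilizer of the class of $(1,i)$ is $\Gamma_i$. The last formula is the case where $R$ is a corolla.
\end{proof}

Call a map $X\to X'$ a \emph{level equivalence} or \emph{level fibration} if $X(t)\to X'(t)$ is a weak equivalence or Kan fibration, respectively, for every type $t$.

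\begin{prop}\label{P:model}
The level equivalences and level fibrations define combinatorial simplicial model structures on $\PP$ and $\A$, with the following properties.
\begin{enumerate}
\item In $\PP$, pushouts along monomorphisms and colimits of chains of monomorphisms are homotopy colimits, and $\PP$ is left proper.
\item In both categories, the homotopy colimit of a simplicial object is its diagonal.
\end{enumerate}
\end{prop}

\begin{proof}
We transfer the model structure along the right adjoint $X\mapsto(X(t))_t$ to a product of copies of $\sset$. Smallness is automatic, so by Quillen's path object argument \cite[II.4]{quillen}, \cite[2.5--2.6]{bm} it is enough to have a fibrant replacement functor and path objects for fibrant objects. The functor $\Ex^\infty$, applied objectwise, preserves discrete objects and finite limits. It therefore preserves $\PP$ and $\A$, and it is a fibrant replacement by Lemma~\ref{L:fixed}. Since $X^Z(t)=X(t)^Z$, the cotensor $X^{\Delta^1}$ is a path object, and the model structures are simplicial.

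The generating cofibrations $\rep t\otimes\partial\Delta^n\to\rep t\otimes\Delta^n$ of $\PP$ are monomorphisms, and hence so are all cofibrations. By Lemma~\ref{L:fixed}, the functors $X\mapsto X(t)$ preserve monomorphisms and the colimits in (1), and in $\sset$ such colimits are homotopy invariant. Comparing a diagram with a cofibrant replacement proves (1).

The diagonal of a simplicial algebra is an algebra, so in both categories geometric realization is the diagonal. The functors $X\mapsto X(t)$ commute with diagonals, so the diagonal preserves degreewise level equivalences. Comparing with a Reedy cofibrant replacement proves (2).
\end{proof}

\section{Localization of the model structure on \texorpdfstring{$\PP$}{P}}

\begin{defn}
The \emph{Segal core} of a type $t$ is the subobject $Sc\rep t=j_!\sk_1I_t$ of $\rep t$.
\end{defn}

By Lemma~\ref{L:orbits}, $Sc\rep t$ is the coproduct of the $\rep{v^*t}$ for $v\in V(T)/\Gamma$. It is therefore cofibrant, and its inclusion corepresents the \emph{Segal map}
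\begin{equation}\label{E:segal}
X(t)\longrightarrow\prod_{v\in V(T)/\Gamma}X(v^*t).
\end{equation}
We say that $X$ satisfies the \emph{Segal condition} if these maps are weak equivalences for all types $t$.

If $X$ is an algebra, then the maps \eqref{E:segal} are isomorphisms. Indeed, $\Gamma$ permutes the factors in \eqref{E:strict}, and the stabilizer of $v$ acts on the corresponding factor through $\Gamma_v$. So weak equivalences and fibrations in $\A$ are detected on corolla types.

Since $\PP$ is left proper and combinatorial, its left Bousfield localization $\LP$ at the maps $Sc\rep t\to\rep t$ exists \cite[4.7]{barwick}. We call its weak equivalences \emph{local equivalences}. Its fibrant objects are the level fibrant objects satisfying the Segal condition. A local equivalence between objects satisfying the Segal condition is a level equivalence \cite[3.2.13]{hirschhorn}, as one sees by taking level fibrant replacements. The homotopy colimits of Proposition~\ref{P:model} remain homotopy colimits in $\LP$.

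The following proposition generalizes the filtration of the nerve of a free operad by primitive dendrices in \cite[\S8.1]{bh}. We prove it in Section~\ref{S:filtration}.

\begin{prop}\label{P:filtration}
Let $Y\in\I$, and suppose that $Y(T)$ is $\F_T$-cellular whenever $|T|\geq2$. Then $j_!\sk_1Y\to j_!Y$ is a local equivalence.
\end{prop}

\section{Comparison with strict algebras}

\begin{prop}
For every system, $\tau\colon\LP\rightleftarrows\A:\!N$ is a Quillen pair.
\end{prop}

\begin{proof}
Before localization, $N$ preserves fibrations and weak equivalences by definition. The maps $Sc\rep t\to\rep t$ have cofibrant source and target, and $\tau$ sends them to isomorphisms because the Segal maps of an algebra are isomorphisms. Now apply \cite[3.3.20]{hirschhorn}.
\end{proof}

Let $\mathcal V$ be the product of copies of $\sset$ indexed by the corolla types, and let $U\colon\PP\to\mathcal V$ be evaluation at these types. Its left adjoint takes $V=(V_t)$ to $j_!A_V$, where
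\[ A_V=\coprod_{t=(C,\Gamma,x)}(G_C/\Gamma\times V_t)[C]. \]
This object of $\I$ is concentrated in degrees at most $1$. Define $\widehat A_V\in\I$ by
\[ \widehat A_V(T)=\lim_{E\to T}A_V(E), \]
where the limit is over inert maps from edges and corollas. Thus $\widehat A_V(T)$ is the space of labelings of the vertices of $T$ by generators. It is strict, and $\sk_1\widehat A_V=A_V$.

\begin{lem}\label{L:free}
The presheaf $FV=j_!\widehat A_V$ is an algebra, and the inclusion $j_!A_V\to j_!\widehat A_V$ is the unit $j_!A_V\to N\tau j_!A_V$. In particular, $F$ is left adjoint to $UN$.
\end{lem}

\begin{proof}
The first statement is condition (4) of Definition~\ref{D:graphcat}, applied in each simplicial degree. If $P$ is an algebra, then its restriction to $\Xii$ is right Kan extended from the edges and corollas. So every map $A_V\to j^*P$ extends uniquely to $\widehat A_V$, which is the required universal property.
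\end{proof}

\begin{defn}
A system is \emph{complete} if $\widehat A_V(T)$ is $\F_T$-cellular for all $V\in\mathcal V$ and all $T$ with $|T|\geq2$.
\end{defn}

Every choice of families on the corollas extends to a complete system.

\begin{lem}\label{L:admissible}
For each corolla $C$, let $\F_C$ be a family of subgroups of $G_C$. Call $\Gamma\leq G_T$ \emph{admissible} if $\Gamma_v\in\F_C$ for every inert map $v\colon C\to T$ from a corolla. The admissible subgroups form a complete system, which agrees with $\F_C$ on each corolla.
\end{lem}

\begin{proof}
If $T$ is a corolla, then the groups $\Gamma_v$ are conjugates of $\Gamma$, which gives the last statement. The inclusion $(\Gamma_i)_v\leq\Gamma_{iv}$ shows that we have a system.

Suppose that $\widehat A_V(T)^\Gamma\neq\varnothing$. For each $v\colon C\to T$, the group $\Gamma_v$ then fixes a $0$-simplex of $A_V(C)$, and hence a $0$-simplex of some $G_C/\Lambda$ with $\Lambda\in\F_C$. So $\Gamma_v$ lies in a conjugate of $\Lambda$, and $\Gamma$ is admissible. A cell approximation of $\widehat A_V(T)$ with respect to all subgroups therefore uses only admissible cells.
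\end{proof}

We use the following consequence of the Barr--Beck--Lurie theorem \cite[4.7.3.16]{ha}. Let $N\colon\mathcal X\to\mathcal Y$ and $U\colon\mathcal Y\to\mathcal Z$ be functors of $\infty$-categories, where $\mathcal X$ and $\mathcal Y$ have geometric realizations. Suppose that $UN$ and $U$ are conservative, preserve geometric realizations, and have left adjoints $F$ and $F'$. If the canonical map $F'\to NF$ is an equivalence, then $N$ is an equivalence.

\begin{thm}\label{T:main}
Let $\Xi$ be a graph category, $G$ a simplicial group, $\col$ a presheaf of $G$-sets on the edges, and $\F$ a complete system. Then
\[ \tau\colon\LP\rightleftarrows\A:\!N \]
is a Quillen equivalence.
\end{thm}

\begin{proof}
We apply the result just quoted to the derived functors of the right Quillen functors $N\colon\A\to\LP$ and $U\colon\LP\to\mathcal V$. Colimits in the underlying $\infty$-categories are computed by homotopy colimits \cite[\S4.2.4]{htt}.

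Consider a map between objects satisfying the Segal condition which is a weak equivalence at all corolla types. By \eqref{E:segal} it is a level equivalence. So the derived functors of $U$ and $UN$ are conservative.

The functor $UN$ preserves all weak equivalences and commutes with diagonals, so it preserves geometric realizations by Proposition~\ref{P:model}(2). Now take a simplicial object of $\LP$ which is fibrant in each degree. Its diagonal satisfies the Segal condition, because the products in \eqref{E:segal} are finite. A fibrant replacement of the diagonal in $\LP$ is therefore a level equivalence. So the derived functor of $U$ also preserves geometric realizations.

Finally, every $V\in\mathcal V$ is cofibrant and $N$ preserves all weak equivalences. By Lemma~\ref{L:free}, the canonical map between free objects is thus
\[ j_!\sk_1\widehat A_V\longrightarrow j_!\widehat A_V. \]
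Since $\F$ is complete, this is a local equivalence by Proposition~\ref{P:filtration}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:operads}]
Take $\Xi=\om$, and combine Lemma~\ref{L:admissible} with Theorem~\ref{T:main}.
\end{proof}

\begin{rem}\label{R:actions}
Suppose that each $\F_n$ contains only the trivial subgroup. An automorphism of a tree fixes the root vertex, and induction from the root shows that only trivial subgroups are admissible. For one color and discrete $G$, the model category $\LP$ is then the category of reduced diagrams on $G\times\om^{op}$, with the localized projective structure considered in \cite{bh}.

Such diagrams record actions by automorphisms, which are the actions used here. The definition of an action in \cite[\S6]{bh} is weaker, since it does not require compatibility with composition. For a fixed discrete group, operads with an action in that sense are the algebras over a colored operad, so they are covered by Theorem~\ref{T:operators}. We do not treat the version of that notion in which the group varies.
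\end{rem}

We now allow the group and the colors to vary. Let $\J$ be a category whose objects are triples $(G,\col,\F)$ with $\F$ complete. We require that its morphisms be pairs consisting of a homomorphism $f\colon G\to G'$ and an equivariant map $\col\to\col'$, such that $f\times\id$ carries each member of $\F_T$ onto a member of $\F'_T$. Let $\mathcal S_\J$ be the category whose objects consist of an object of $\J$ and an object of the corresponding $\PP$ satisfying the Segal condition. Its morphisms are the equivariant maps lying over morphisms of $\J$. Let $\A_\J$ be the full subcategory of algebras.

\begin{cor}\label{C:vary}
Let $W$ be a class of maps in $\mathcal S_\J$ containing the level equivalences over identities. Suppose that, in any commutative square whose vertical maps are such level equivalences, the top map lies in $W$ if and only if the bottom map does. Then $\A_\J[W^{-1}]\to\mathcal S_\J[W^{-1}]$ is an equivalence of $\infty$-categories.
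\end{cor}

\begin{proof}
Let $QX\to X$ be the cofibrant replacement in $\PP$ given by the small object argument, in which a cell is attached for every lifting problem. By Lemma~\ref{L:fixed}, countably many steps suffice. A map over a morphism of $\J$ sends a lifting problem of type $(T,\Gamma,x)$ to one of type $(T,(f\times\id)\Gamma,x')$, where $x'$ is the image of $x$. So $Q$ is a functor on $\mathcal S_\J$. The functor $\tau$ is also natural in $\J$, since restricting the group and pulling back the colors preserves algebras.

By Theorem~\ref{T:main}, the map $QX\to N\tau QX$ is a local equivalence. Its source and target satisfy the Segal condition, so it is a level equivalence. We obtain natural level equivalences $X\leftarrow QX\to N\tau QX$, and, for an algebra $P$, a natural level equivalence $\tau QNP\to P$. Hence $\tau Q$ preserves $W$ and induces an inverse to the inclusion.
\end{proof}

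For example, take $\Xi=\om$, fix $G$ and the families, and allow all $G$-sets of colors. We may let $W$ be the class of Dwyer--Kan equivalences. These are the maps which are weak equivalences at all corolla types, and which are essentially surjective on the homotopy categories of the fixed Segal categories $[n]\mapsto X([n])^\Gamma$ for $\Gamma\in\F_1$. Alternatively, take one color and trivial families, allow all simplicial groups, and let $W$ consist of the maps which are weak equivalences on the group and on each space of operations.

\section{Operads with an action of a compact Lie group}

In this section $\Xi=\om$, the group $G$ is a compact Lie group, $\col$ is a discrete $G$-set, and $\F_n$ is a family of closed subgroups of $G\times\Sigma_n$. Spaces are compactly generated and weak Hausdorff. A map of topological operads with a $G$-action is an \emph{$\F$-equivalence} if it is a weak equivalence on the $\Gamma$-fixed points of the spaces of $n$-ary operations, for all $n$ and all $\Gamma\in\F_n$. For one color these are the weak equivalences of Guti\'errez and White \cite{gw}.

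For closed $\Gamma\leq G_T$, define $\Gamma_i$ and admissibility as before. We apply the previous sections to the simplicial group $\Sing G$, with $\F_T$ consisting of the groups $\Sing\Gamma$ for $\Gamma$ closed and admissible. These sets need not be closed under passage to simplicial subgroups, so Lemma~\ref{L:admissible} does not apply.

Since $G_T\to G_T/\Gamma$ is a fiber bundle, we have $\Sing G_T/\Sing\Gamma=\Sing(G_T/\Gamma)$. For $V\in\mathcal V$, define $A_V^\tp$ and $\widehat A_V^\tp$ in the same way as $A_V$ and $\widehat A_V$, using the spaces $G_C/\Gamma\times|V_t|$. Then $\widehat A_V(T)$ is an invariant subobject of $\Sing\widehat A_V^\tp(T)$.

\begin{lem}\label{L:liesystem}
The groups $\Sing\Gamma$, for $\Gamma$ closed and admissible, form a complete system.
\end{lem}

\begin{proof}
The group $\Gamma_i$ is the image of a closed subgroup of $\Gamma\times\Aut(R)$ under a homomorphism with finite kernel. Singular simplices lift along this covering, so $(\Sing\Gamma)_i=\Sing(\Gamma_i)$. Thus we have a system.

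For $\Lambda\leq\Sing G_T$, let $\overline\Lambda$ be the closed subgroup of $G_T$ generated by the images of all the simplices of $\Lambda$. Call a $\Sing G_T$-simplicial set $K$ \emph{closed} if $K^\Lambda=K^{\Sing\overline\Lambda}$ for all $\Lambda$. Let $M$ be a Hausdorff $G_T$-space, let $y\in(\Sing M)^\Lambda$ be an $n$-simplex, and let $\lambda\in\Lambda_k$. The equation $\lambda(s)y(u)=y(u)$ holds on every simplex of $|\Delta^k|\times|\Delta^n|$, and so it holds everywhere. Hence $(\Sing M)^\Lambda=\Sing(M^{\overline\Lambda})$. It follows that $\Sing M$ and its invariant subobjects are closed.

In particular $\widehat A_V(T)$ is closed. By Lemma~\ref{L:fixed}, so is any cell complex built from the orbits $\Sing(G_T/\Gamma)$. A cell approximation of $\widehat A_V(T)$ with respect to the groups $\Sing\Gamma$, for all closed $\Gamma$, is therefore a genuine equivalence. Its cells are admissible by the argument of Lemma~\ref{L:admissible}.
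\end{proof}

It remains to compare $\A$ with topological operads. The functor $\Sing$ takes topological operads with a $G$-action to $\A$, and it preserves and reflects weak equivalences. We write $U$ for $UN$. Let $F^\tp V$ be the free topological operad on $A_V^\tp$, whose spaces of operations are given by \eqref{E:kan} applied to $\widehat A^\tp_V$. We have
\begin{equation}\label{E:topfree}
\Hom(F^\tp V,P')\cong\Hom(V,U\Sing P')\cong\Hom(FV,\Sing P'),
\end{equation}
and we write $\varphi_V\colon FV\to\Sing F^\tp V$ for the map corresponding to the identity.

\begin{lem}\label{L:topfree}
The map $\varphi_V$ is a level equivalence. A monomorphism $V\to V'$ induces closed cofibrations $F^\tp V(C_n)^\Gamma\to F^\tp V'(C_n)^\Gamma$ for all closed $\Gamma\leq G\times\Sigma_n$.
\end{lem}

\begin{proof}
We consider separately the summand of \eqref{E:kan} indexed by each tree $T$. Put $H=\Aut(T)$. Let $L$ be the set of labelings $\ell$ of the vertices of $T$ by corolla types of the correct arities, and let $D\to L$ be the simplicial set with fibers $\prod_vV_{\ell(v)}$. Let $M$ be the space $\widehat A^\tp_V(T)\times\Act(C_n,T)$ in the special case where every $V_t$ is a point. It is a disjoint union of compact smooth manifolds lying over $L$, with a smooth action of $G\times\Sigma_n\times H$. The summands of $FV(C_n)$ and $F^\tp V(C_n)$ are
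\[ (\Sing M\times_LD)/H\qquad\text{and}\qquad(M\times_L|D|)/H. \]

Let $\Gamma^0$ be the identity component of $\Gamma$, and let $\pi=\Gamma/\Gamma^0$. Taking $\Gamma^0$-fixed points commutes with both quotients. For the first this is Proposition~\ref{P:quotient}(2), and for the second it holds because a connected group acts trivially on a finite $H$-orbit which it preserves.

Now $M^{\Gamma^0}$ is a disjoint union of compact smooth manifolds with a smooth action of the finite group $\pi\times H$. Such an action has an equivariant triangulation \cite{illman}. After subdividing, we get $M^{\Gamma^0}\cong|Z|$ for a $(\pi\times H)$-simplicial set $Z$ which does not depend on $V$. Put
\[ Z_V=\bigl((Z\times_LD)/H\bigr)^\pi. \]
The $\Gamma$-fixed points of the topological summand are then $|Z_V|$, naturally in $V$. This proves the second statement.

The $\Sing\Gamma$-fixed points of the simplicial summand are $\bigl((\Sing|Z|\times_LD)/H\bigr)^\pi$. The map $Z\times_LD\to\Sing|Z|\times_LD$ is a genuine $(\pi\times H)$-equivalence. So by Proposition~\ref{P:quotient}(1), the first map in
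\[ Z_V\longrightarrow\bigl((\Sing|Z|\times_LD)/H\bigr)^\pi\xrightarrow{\ \varphi_V\ }\Sing|Z_V| \]
is a weak equivalence. The composite is the unit, so the second map is a weak equivalence as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lie}]
By Lemma~\ref{L:liesystem} and Theorem~\ref{T:main}, it suffices to show that $\Sing$ induces an equivalence from topological operads to $\A$ after localization. We construct a homotopy inverse.

For $P\in\A$, consider the bar construction $B_kP=FV_k$, where $V_k=(UF)^kUP$. The augmentation $\diag B_\bullet P\to P$ is a level equivalence, since $U$ commutes with diagonals and $UB_\bullet P\to UP$ has extra degeneracies. By \eqref{E:topfree}, each map $FV\to FV'$ determines a unique map $F^\tp V\to F^\tp V'$ compatible with $\varphi$. So the operads $B^\tp_kP=F^\tp V_k$ form a simplicial object. Geometric realization preserves finite products, so $\Phi P=|B^\tp_\bullet P|$ is a topological operad with a $G$-action. We have natural maps
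\[ P\longleftarrow\diag B_\bullet P\longrightarrow\diag\Sing B^\tp_\bullet P\longrightarrow\Sing\Phi P. \]

The middle map is a level equivalence by Lemma~\ref{L:topfree}. The degeneracies of $B_\bullet P$ are induced by maps $V_k\to V_{k+1}$, which are split monomorphisms by the triangle identities. By Lemma~\ref{L:topfree} again, the degeneracies of the simplicial spaces $B^\tp_\bullet P(C_n)^\Gamma$ are closed cofibrations. For such simplicial spaces, the realization is the homotopy colimit \cite[Appendix A]{segal}. Realization also commutes with fixed points, so the last map is a level equivalence. In particular, $\Phi$ preserves weak equivalences.

If $P=\Sing P'$, then by \eqref{E:topfree} the augmentation gives a natural map $\epsilon\colon\Phi\Sing P'\to P'$. The composite of $\diag B_\bullet P\to\Sing\Phi P$ with $\Sing\epsilon$ is the augmentation, so $\epsilon$ is an $\F$-equivalence. Thus $\Phi$ is a homotopy inverse to $\Sing$.
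\end{proof}

\section{Comparison for other algebraic structures}

In this section $G$ is trivial, there is one color, and each $\F_C$ contains only the trivial subgroup. The model structure on $\A$ is then the usual one, with weak equivalences and fibrations detected on the underlying simplicial sets. Theorem~\ref{T:main} gives equivariant and colored versions of the positive results below as well.

\begin{proof}[Proof of Theorem~\ref{T:operators}]
Apply Lemma~\ref{L:admissible} and Theorem~\ref{T:main} to Example~\ref{X:graphs}(c). For the commutative operad, $\oper^\otimes$ is the category of finite pointed sets. Its corolla has no nontrivial automorphisms, so every subgroup $\Gamma\leq\Sigma_n$ is admissible. The Segal map \eqref{E:segal} is then $X(n)^\Gamma\to(X(1)^n)^\Gamma$.
\end{proof}

For properads, the additional conditions come from graphs with free symmetries. The negative half of Theorem~\ref{T:properads} is a version, for our adjunction, of the non-rectification theorem in \cite{chuhackney}. The model structure occurring in it is the projective counterpart of the one for Segal properads in \cite{hry-fact}.

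\begin{proof}[Proof of Theorem~\ref{T:properads}]
Let $\Xi$ be as in Example~\ref{X:graphs}(b). A group $\Gamma\leq\Aut(T)$ is admissible if and only if every element of $\Gamma$ fixing a vertex also fixes the adjacent edges. Such an element then fixes the adjacent vertices, and by connectedness it is the identity. So the admissible groups are those acting freely on $V(T)$. The first statement follows from Lemma~\ref{L:admissible} and Theorem~\ref{T:main}.

Now use the system with $\F_T=\{1\}$ for all $T$. Let $V_t$ be a point for the corolla with no inputs and two outputs, and for the corolla with two inputs and no outputs, and let it be empty otherwise. Let $E(T)$ be the nerve of the contractible groupoid whose objects are the total orders on $V(T)$. This is a presheaf on $\Xii$ whose value on edges and corollas is a point. Put $Y=\widehat A_V\times E$, so that $\sk_1Y=A_V$.

An automorphism of $T$ fixing a simplex of $Y(T)$ fixes an ordering of the vertices, and so fixes each vertex. It also fixes the labels, on which the groups $\Aut(C_v)$ act freely, and so it fixes each edge. Thus $\Aut(T)$ acts freely on $Y(T)$. By Proposition~\ref{P:filtration}, the map $j_!A_V\to j_!Y$ is a local equivalence.

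Moreover, $j_!Y$ satisfies the Segal condition. Indeed, for an active map $S\to T$, the map $Y(T)\to\prod_vY(T_v)$ is a weak equivalence. It is equivariant for the group of automorphisms of $T$ under $S$, which acts freely on both sides. So it remains a weak equivalence on quotients, and we conclude as in Example~\ref{X:graphs}.

If $(\tau,N)$ were a Quillen equivalence, then $j_!A_V\to j_!\widehat A_V$ would be a local equivalence. The projection $j_!Y\to j_!\widehat A_V$ would then be a local equivalence between objects satisfying the Segal condition, and hence a level equivalence. To see that it is not, let $T$ be the graph with vertices $a_1,a_2,b_1,b_2$, one edge from each $a_i$ to each $b_k$, and no other edges. The involution interchanging $a_1$ with $a_2$ and $b_1$ with $b_2$ acts freely on the vertices, so it fixes some element $y$ of the set $\widehat A_V(T)$. At the corolla with no edges, the summand of the projection indexed by $T$ is
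\[ Y(T)/\Aut(T)\longrightarrow\widehat A_V(T)/\Aut(T). \]
Its target is discrete, and its fiber over the class of $y$ is the classifying space of the nontrivial stabilizer of $y$. So it is not a weak equivalence.
\end{proof}

\section{Technical results}

\subsection{Proof of Proposition~\ref{P:quotient}}\label{S:quotient}

\begin{quotprop}
Let $H$ be a discrete group and $K$ a $(G\times H)$-simplicial set.
\begin{enumerate}
\item If $K'\to K$ is a genuine $(G\times H)$-equivalence, then $K'/H\to K/H$ is a genuine $G$-equivalence.
\item If $\Gamma\leq G$ is connected, then $(K/H)^\Gamma=K^\Gamma/H$.
\end{enumerate}
\end{quotprop}

Fix $\Gamma\leq G$. A \emph{lift} of $\Gamma$ is a subgroup $\Lambda\leq\Gamma\times H$ whose projection to $\Gamma$ is surjective in each degree. Let $Z(K)$ be the union of the $K^\Lambda$ over all lifts $\Lambda$.

\begin{lem}\label{L:lifts}
The preimage of $(K/H)^\Gamma$ in $K$ is $Z(K)$. Hence $(K/H)^\Gamma=Z(K)/H$.
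\end{lem}

\begin{proof}
A simplex fixed by a lift has $\Gamma$-fixed image. Conversely, suppose that $y\in K_n$ has $\Gamma$-fixed image. Let $\Lambda_k$ consist of those $(\gamma,h)\in\Gamma_k\times H$ for which
\begin{equation}\label{E:lift}
(\phi^*\gamma,h)\cdot\theta^*y=\theta^*y
\end{equation}
for every simplex $(\phi,\theta)\colon[m]\to[k]\times[n]$ of $\Delta^k\times\Delta^n$. These groups form a simplicial subgroup $\Lambda$ with $y\in K^\Lambda$. Given $\gamma\in\Gamma_k$, we must find $h$ such that $(\gamma,h)\in\Lambda_k$.

Call $(\phi,\theta)$ \emph{full} if $\theta$ is surjective. For a full simplex, the set of solutions $h$ of \eqref{E:lift} is nonempty by hypothesis. It is a right coset of the stabilizer of $y$ in $H$, because $\theta^*$ is injective and $H$-equivariant. If one full simplex is a face of another, then one of the two cosets contains the other, so they are equal.

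Every full simplex has a face of the form $(\phi,\id)$. If $\phi\neq0$, let $\phi'$ be obtained by lowering the first nonzero value of $\phi$ by one. Then $(\phi,\id)$ and $(\phi',\id)$ are faces of a common full simplex. It follows that every full simplex has the same coset as $(0,\id)$. An element of this coset satisfies \eqref{E:lift} for all simplices, since each simplex is a face of a full one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:quotient}]
For $H'\leq H$, the simplicial set $Z(K)^{H'}$ is the union of the fixed point sets of the groups generated by $H'$ and a lift. Any finite intersection of fixed point sets is again a fixed point set. By the gluing lemma and induction on $r$, the map $K'\to K$ induces a weak equivalence on every union of $r$ fixed point sets. By passage to filtered colimits, it does so on arbitrary unions. Thus $Z(K')\to Z(K)$ is a genuine $H$-equivalence.

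Since $H$ is discrete, every $H$-simplicial set is cofibrant in the model structure whose weak equivalences and fibrations are detected on all fixed points \cite[2.16]{stephan}. The quotient functor is left Quillen for this structure, as its right adjoint is the trivial action. So $Z(K')/H\to Z(K)/H$ is a weak equivalence, and (1) follows from Lemma~\ref{L:lifts}.

For (2), let $\Lambda$ be a lift and put $H'=\Lambda_0\cap H$. Sending $\gamma$ to $\{h\mid(\gamma,h)\in\Lambda\}$ defines a simplicial map $\Gamma\to H/H'$. If $\Gamma$ is connected, this map is constant, so $\Lambda$ contains $\Gamma\times1$. Hence $Z(K)=K^\Gamma$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:filtration}}\label{S:filtration}

\begin{filtprop}
Let $Y\in\I$, and suppose that $Y(T)$ is $\F_T$-cellular whenever $|T|\geq2$. Then $j_!\sk_1Y\to j_!Y$ is a local equivalence.
\end{filtprop}

We first record the properties of the cells used in the filtration.

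\begin{lem}\label{L:cells}
For $m\geq1$, the functor $K\mapsto j_!\sk_mK[T]$, from $G_T$-simplicial sets over $\col^T$ to $\PP$, preserves colimits and monomorphisms. It takes genuine equivalences to level equivalences.
\end{lem}

\begin{proof}
The first statement follows from the formula for $K[T]$ and from \eqref{E:kan}. For the second, let $D$ be a set with commuting actions of discrete groups $H$ and $H'$, and let $K'\to K$ be a genuine $(G\times H)$-equivalence. For $\Lambda\leq G\times H\times H'$ we have $(K\times D)^\Lambda=K^{\Lambda'}\times D^\Lambda$, where $\Lambda'$ is the image of $\Lambda$ in $G\times H$. So $K'\times D\to K\times D$ is a genuine equivalence. By Proposition~\ref{P:quotient}(1), the map $(K'\times D)/H\to(K\times D)/H$ is a genuine $(G\times H')$-equivalence.

Taking $D=\In(R,T)$ shows that $K'[T](R)\to K[T](R)$ is a genuine $G_R$-equivalence for every $R$. Taking $D=\Act(S,R)$ in each summand of \eqref{E:kan} then shows that $j_!\sk_mK'[T]\to j_!\sk_mK[T]$ is a genuine $G_S$-equivalence at every $S$. The value at a type is a union of components of a fixed point set, so this map is a level equivalence.
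\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:filtration}]
For $n\geq2$, consider the following statement.
\begin{enumerate}
\item[$(*_n)$] If $|T|=n$ and $K$ is an $\F_T$-cellular $G_T$-simplicial set over $\col^T$, then $j_!\sk_{n-1}K[T]\to j_!K[T]$ is a local equivalence.
\end{enumerate}
For any $Y\in\I$, the square
\[ \xymatrix{
\coprod_{|T|=n}\sk_{n-1}\bigl(Y(T)[T]\bigr)\ar[r]\ar[d]&\sk_{n-1}Y\ar[d]\\
\coprod_{|T|=n}Y(T)[T]\ar[r]&\sk_nY
} \]
is a pushout in $\I$. Indeed, at an object $R$ with $|R|\neq n$ both vertical maps are isomorphisms, and if $|R|=n$ then both are $\varnothing\to Y(R)$. Apply $j_!$ and use Proposition~\ref{P:model}(1), attaching one $T$ at a time. We find that if $(*_2),\dots,(*_n)$ hold, then
\begin{equation}\label{E:skeleta}
j_!\sk_1Y\longrightarrow j_!\sk_nY
\end{equation}
is a local equivalence for every $Y$ as in the proposition. Since $j_!Y$ is the union of the $j_!\sk_nY$, it suffices to prove $(*_n)$ for all $n$. We do so by induction.

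Suppose first that $K=G_T/\Gamma$ with $\Gamma\in\F_T$, so that $K[T]=I_t$ for a type $t$. Consider the maps
\[ j_!\sk_1I_t\longrightarrow j_!\sk_{n-1}I_t\longrightarrow j_!I_t. \]
By Lemma~\ref{L:orbits}, $I_t$ satisfies the hypothesis of the proposition. So the first map is a local equivalence: it is the identity if $n=2$, and otherwise we use \eqref{E:skeleta} and the inductive hypothesis. The composite is the inclusion $Sc\rep t\to\rep t$, which is a local equivalence by definition. Hence so is the second map.

Now let $\mathcal K$ be the class of all $K$ over $\col^T$ for which $j_!\sk_{n-1}K[T]\to j_!K[T]$ is a local equivalence. By Lemma~\ref{L:cells} and Proposition~\ref{P:model}(1), this class contains $\varnothing$, is closed under pushouts along monomorphisms and under unions of chains, and is invariant under genuine equivalences. We have just shown that it contains the orbits $G_T/\Gamma$ for $\Gamma\in\F_T$, with any map to $\col^T$. Since $\col^T$ is discrete, any map $G_T/\Gamma\times\Delta^m\to\col^T$ factors through the projection to $G_T/\Gamma$, and this projection is a genuine equivalence. So $\mathcal K$ contains $G_T/\Gamma\times\Delta^m$. By induction on dimension it contains $G_T/\Gamma\times Z$ for every finite simplicial set $Z$, and in particular for $Z=\partial\Delta^m$. It therefore contains every $\F_T$-cell complex, and so every $\F_T$-cellular object. This proves $(*_n)$.
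\end{proof}

\end{document}
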